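\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\renewcommand{\lg}{\mathfrak g}
\newcommand{\lh}{\mathfrak h}
\newcommand{\lb}{\mathfrak b}
\newcommand{\kh}{\mathcal H}
\newcommand{\ks}{\mathcal S}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\HomL}{\Hom_{\mathrm{Lie}}}

\title[Kuranishi spaces of nilmanifolds]{Equations and singularities of the Kuranishi spaces of nilmanifolds}
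\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kuranishi space of any $n$-dimensional nilmanifold $X$ with left-invariant complex structure is cut out, in suitable local coordinates on $H^1(X,\Theta_X)$, by polynomials of degree at most $2^{n^2}$. The exponent is optimal up to a constant factor, already for small deformations of 2-step complex parallelisable nilmanifolds. We also determine which singularities occur: up to smooth factors they are exactly those of schemes of finite type over $\IQ$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The small deformations of a compact complex manifold $X$ are parametrised by its Kuranishi space $\Kur(X)$, a possibly non-reduced analytic germ with Zariski tangent space $H^1(X,\Theta_X)$ \cite{Kur62}. Nilmanifolds with left-invariant complex structure form one of the few large classes for which one can hope to write down its equations. Their canonical bundle is trivial \cite{BDV09}, but unlike K\"ahler manifolds with this property they can be obstructed.

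For a complex parallelisable nilmanifold with $\nu$-step nilpotent Lie algebra $\lg$, Rollenske \cite{Rol11} proved that $\Kur(X)$ is defined by polynomials of degree at most $\nu$, and that it is singular unless $\lg$ is abelian or its maximal 2-step quotient is free. Kasuya \cite{Kas12} extended the degree bound to generalised complex deformations of the same manifolds. The question of smoothness was settled by Paulsen, Rollenske and Wehler \cite{PRW24}: $\Kur(X)$ is smooth if and only if $\lg$ is free in some variety of Lie algebras and $\lg\cong\bar\lg$.

Two questions remain. The first, raised in \cite{Rol11}, is whether there is a degree bound for \emph{all} left-invariant complex structures which depends only on the dimension and the step length. The second is which singularities actually occur. We answer both.

For an analytic germ $K$ of embedding dimension $e$, let $d(K)$ be the least $d\geq0$ such that $K$ is isomorphic to the germ at $0$ of a subscheme of $\IC^e$ defined by polynomials of degree at most $d$; we put $d(K)=\infty$ if there is none. For $K=\Kur(X)$ the ambient space is thus $H^1(X,\Theta_X)$, as in \cite{Rol11}. This restriction matters, because with additional variables any polynomial system becomes quadratic.

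\begin{thmA}[Theorems \ref{upper} and \ref{lower}]
Every nilmanifold $X$ with left-invariant complex structure, of complex dimension $n$, satisfies
\[d(\Kur(X))\leq 2^{n^2}.\]
Conversely, there is a constant $c>0$ such that for every large $n$ some 2-step complex parallelisable nilmanifold of dimension $n$ has arbitrarily small deformations $X$ with
\[d(\Kur(X))\geq 2^{cn^2}.\]
\end{thmA}

So the best bound is $2^{\Theta(n^2)}$, and restricting to step length two does not improve it. Our proof gives $c=10^{-5}$; we do not determine the best constant. It is necessary to allow a change of coordinates: in Section \ref{harmonic} we give an example where Kuranishi's original subset of the space of harmonic forms is not cut out by polynomials of any degree.

Following Vakil \cite{Vak06} we compare singularities up to smooth factors. Two germs are \emph{stably isomorphic}, written $K\sim K'$, if $K\times(\IC^a,0)\cong K'\times(\IC^b,0)$ for some $a,b$.

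\begin{thmB}[Theorem \ref{murphy}]
An analytic germ is stably isomorphic to the Kuranishi space of a nilmanifold with left-invariant complex structure if and only if it is stably isomorphic to the germ, at a complex point, of a scheme of finite type over $\IQ$. All these singularities occur for arbitrarily small deformations of 2-step complex parallelisable nilmanifolds.
\end{thmB}

In particular, Murphy's law in the sense of \cite{Vak06} holds for compact complex manifolds with trivial canonical bundle. Vakil proved it for surfaces of general type, among other cases, and Kapovich and Millson proved it for representation schemes of 3-manifold groups \cite{KM17}.

The upper bound in Theorem A and the ``only if'' part of Theorem B use that left-invariant forms compute Dolbeault cohomology. In full generality this is the main theorem of the recent preprint \cite{HST26} by Hasegawa, Sillari and Tomassini. Our existence statements need only the older cases \cite{Sak76,CF01}.

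In Section \ref{kurani} we obtain the upper bound by eliminating variables from the Maurer--Cartan equation. In Section \ref{prescribed} we encode quadratic equations between $m\times m$ matrices in a 2-step nilpotent Lie algebra whose dimension is only linear in $m$. The case $m=1$ gives Theorem B. In Section \ref{large} we let $m$ grow and deduce the lower bound, borrowing Strassen's degeneration of matrix multiplication \cite{Str87} and Whitney's use of cross-ratios as analytic invariants \cite{Whi65}. Section \ref{examples} contains examples.

\section{Left-invariant complex structures and Dolbeault cohomology}

Let $H$ be a simply connected real nilpotent Lie group of dimension $2n$ with Lie algebra $\lh$. It contains a lattice $\Gamma$ precisely when $\lh$ is defined over $\IQ$ \cite{Mal51}, and then $M=\Gamma\backslash H$ is a nilmanifold. A left-invariant complex structure $J$ on $M$ amounts to a subalgebra $\lh^{0,1}\subset\lh_\IC$ which is complementary to its conjugate $\lh^{1,0}$. We write $X=(M,J)$ and consider the condition
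\begin{equation}\label{star}\tag{$*$}
\text{left-invariant forms compute $H^{p,q}_{\delbar}(X)$ for all $p,q$.}
\end{equation}

\begin{theo}\label{cohom}
\leavevmode
\begin{enumerate}
\item Condition \eqref{star} holds if $X$ is complex parallelisable {\upshape\cite{Sak76}}, and it is an open condition on $J$ {\upshape\cite{CF01}}.
\item Condition \eqref{star} holds for every left-invariant complex structure on every nilmanifold {\upshape\cite[Theorem 1.1]{HST26}}.
\end{enumerate}
\end{theo}

Let $\ks\subset\mathrm{Gr}(n,\lh_\IC)$ be the closed subscheme of $n$-dimensional subalgebras. It is defined over $\IQ$, and the left-invariant complex structures form an open subset in the Euclidean topology. See \cite{Weh26} for a study of this subset and its quotients.

The spaces $L^q=\Lambda^q(\lh^{0,1})^*\otimes\lh^{1,0}$ form a differential graded Lie algebra under $\delbar$ and the Schouten bracket. For $\Phi\in L^1$ put $R(\Phi)=\delbar\Phi+\frac12[\Phi,\Phi]$. Explicitly, for $x,y\in\lh^{0,1}$,
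\begin{equation}\label{MC}
R(\Phi)(x,y)=v^{1,0}-\Phi(v^{0,1}),\qquad v=[x+\Phi x,\,y+\Phi y].
\end{equation}
Taking graphs identifies $L^1$ with an affine chart of the Grassmannian centred at $\lh^{0,1}$. By \eqref{MC}, the scheme $\ks$ is given in this chart by the Maurer--Cartan equation $R(\Phi)=0$.

If $X$ is complex parallelisable with complex Lie algebra $\lg$, then $\lh_\IC=\lg\oplus\bar\lg$ is a direct sum of Lie algebras and $R(\Phi)(x,y)=[\Phi x,\Phi y]-\Phi[x,y]$. So $\ks$ meets the chart in the scheme $\HomL(\bar\lg,\lg)$ of Lie algebra homomorphisms (compare \cite{PRW24}). For a small homomorphism $\varphi$ we denote by $X_\varphi$ the deformation of $X$ whose $(0,1)$-vectors form the graph of $\varphi$.

\section{Kuranishi theory}\label{kurani}

Assume \eqref{star} and choose a left-invariant hermitian metric. It gives orthogonal decompositions
\[L^q=B^q\oplus\kh^q\oplus V^q,\qquad B^q=\delbar L^{q-1},\qquad B^q\oplus\kh^q=\ker\delbar.\]
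Let $\mathsf P$ and $\mathsf H$ be the projections to $B^q$ and $\kh^q$, and let $\delta\colon B^2\to V^1$ be the inverse of $\delbar$. We use Kuranishi's theorem in the following form; see the proof of \cite[Theorem 2.6]{Rol09}, or \cite[Section 7]{HST26}.

\begin{theo}
We have $\kh^q\cong H^q(X,\Theta_X)$. For small $\mu\in\kh^1$ let $\Phi(\mu)\in L^1$ be the unique small solution of $\Phi=\mu-\frac12\delta\mathsf P[\Phi,\Phi]$. Then $\Kur(X)$ is the germ at $0$ of the complex subspace of $\kh^1$ defined by $\obs(\mu):=\mathsf H[\Phi(\mu),\Phi(\mu)]=0$.
\end{theo}

The next description is standard in deformation theory (compare \cite{GM90}). We include a proof because we need the non-reduced structure.

\begin{prop}\label{slice}
Let $Z\subset\kh^1\oplus V^1$ be the subscheme defined by $R(\Phi)=0$. Then
\[\Kur(X)\cong(Z,0)\sim(\ks,\lh^{0,1}).\]
\end{prop}

\begin{proof}
For $\Phi=\mu+v\in\kh^1\oplus V^1$ the equation $\mathsf PR(\Phi)=0$ is equivalent to $v=-\frac12\delta\mathsf P[\Phi,\Phi]$. Near $0$ it therefore defines the manifold parametrised by $\mu\mapsto\Phi(\mu)$. On this manifold $R=\frac12\obs+R_V$, where $R_V$ takes values in $V^2$. Let $I$ and $I_V$ be the ideals generated by the components of $\obs$ and $R_V$ in its local ring, and let $\mathfrak m$ be the maximal ideal. Since $[[\Phi,\Phi],\Phi]=0$ we have
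\[\delbar R_V=\delbar R=[\delbar\Phi,\Phi]=[R,\Phi].\]
As $\delbar$ is injective on $V^2$, this gives $I_V\subset\mathfrak m(I+I_V)$. Hence $I_V\subset I$ by Nakayama's lemma, which proves $\Kur(X)\cong(Z,0)$.

Now map $(u,\Phi)\in V^0\times(\kh^1\oplus V^1)$ to the image of the graph of $\Phi$ under $\exp(\ad u)$. This map to the Grassmannian has differential $(u,\Phi)\mapsto\Phi-\delbar u$ at the origin, so it is a local biholomorphism. The scheme $\ks$ is invariant under the group $\mathrm{Aut}(\lh_\IC)$, so its preimage is $V^0\times Z$.
\end{proof}

In the parallelisable case $B^1=0$, and with Theorem \ref{cohom}(1) we get

\begin{cor}\label{hom}
If $X$ is complex parallelisable, then $\Kur(X)\cong(\HomL(\bar\lg,\lg),0)$, and $\Kur(X_\varphi)\sim(\HomL(\bar\lg,\lg),\varphi)$ for every sufficiently small homomorphism $\varphi$.
\end{cor}

To pass from $Z$ to equations on $\kh^1$ we have to eliminate the variables in $V^1$. We use B\'ezout's inequality in the following form: if an algebraic subset of $\IC^N$ is defined by equations of degree at most $d$, then each irreducible component of codimension $k$ has degree at most $d^k$. (Apply \cite[Example 12.3.1]{Ful98} to $k$ general linear combinations of the equations.)

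\begin{lem}\label{elim}
Let $Z\subset\IC^N$ be a subscheme through $0$ defined by polynomials of degree at most $2$, and let $e=\dim T_0Z$. Then $d(Z,0)\leq2^{N-e+1}$.
\end{lem}

\begin{proof}
Let $Q$ be the linear span of the equations, $T=T_0Z$ and $k=N-e$. Choose $k$ elements of $Q$ with independent differentials at $0$, and let $W$ be the irreducible component of their zero set through $0$. Then $W$ is smooth at $0$ with tangent space $T$, and $\deg W\leq2^k$. The germ $(Z,0)$ is defined in $(W,0)$ by $Q$. If $Q$ vanishes on $W$ then $(Z,0)$ is smooth and we are done. So assume $\dim(Z\cap W)\leq e-1$.

The hyperplane at infinity meets the closure of $W$ in dimension $e-1$, and the image of $(Z\cap W)\setminus\{0\}$ in $\mathbb P^{N-1}$ has dimension at most $e-1$. Hence a general linear subspace $\Lambda\subset\IC^N$ of dimension $k$ satisfies
\[\Lambda\cap T=0,\qquad \Lambda\cap Z\cap W=\{0\},\]
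and has no point at infinity in common with $W$. Let $\pi\colon W\to T$ be the projection along $\Lambda$. The condition at infinity gives $|w|\leq\mathrm{const}\cdot(1+|\pi(w)|)$ on $W$, so $\pi$ is a finite branched covering with at most $2^k$ sheets.

For $q\in Q$ consider the norm
\[\mathrm Nq(t)=\prod_{w\in\pi^{-1}(t)}q(w),\]
where points are counted with multiplicity. It is an entire function on $T$ bounded by a multiple of $(1+|t|)^{2^{k+1}}$, hence a polynomial of degree at most $2^{k+1}$.

Since $\Lambda\cap T=0$, the map $\pi$ has a local inverse $\sigma\colon(T,0)\to(W,0)$. The finitely many points of $\pi^{-1}(0)$ other than $0$ do not lie on $Z$, so $Q$ has a basis whose members vanish at none of them. For each such $q$, the germ of $\mathrm Nq$ at $0$ is $q\circ\sigma$ times a unit. These norms therefore generate the ideal of $\sigma^{-1}(Z,0)\subset(T,0)$.
\end{proof}

\begin{theo}\label{upper}
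Let $X$ be a nilmanifold with left-invariant complex structure, of complex dimension $n$. Then $d(\Kur(X))\leq2^{n^2}$. More precisely,
\[d(\Kur(X))\leq2^{\,n^2+1-h^1(X,\Theta_X)}.\]
\end{theo}

\begin{proof}
Condition \eqref{star} holds by Theorem \ref{cohom}(2). Apply Lemma \ref{elim} to the scheme $Z$ of Proposition \ref{slice}, for which $N\leq\dim L^1=n^2$ and $T_0Z=\kh^1$. This gives the second bound. It implies the first unless $\kh^1=0$, and in that case no equations are needed.
\end{proof}

\section{Deformations with prescribed singularities}\label{prescribed}

Let $\Sym_m$ be the space of symmetric $m\times m$ matrices. For $m,p\geq1$, a \emph{matrix scheme of type $(m,p,r)$} is a subscheme $Y\subset(\Sym_m)^p$, with coordinates $A_1,\dots,A_p$, defined by $r$ matrix equations
\begin{equation}\label{system}
\sum_{i,j=0}^pA_i\,C^l_{ij}\,A_j=0\qquad(l=1,\dots,r).
\end{equation}
Here $A_0$ is the identity and the $C^l_{ij}$ are arbitrary rational $m\times m$ matrices. Trivial equations are allowed.

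We attach a Lie algebra to such a system. Let $E=\IC^{2m}$ and write elements of $E^{p+1}$ as $w=(w_0,\dots,w_p)$. For a $2m\times2m$ matrix $C$ define an alternating form on $E^{p+1}$ by
\[\langle i,C,j\rangle(w,w')=w_i^{T}Cw_j'-(w_i')^{T}Cw_j.\]
Put $U=\IC^{3p+r}$, and let $\omega\colon\Lambda^2E^{p+1}\to U$ have as components the $3p$ forms
\begin{equation}\label{forms1}
\langle0,1,i\rangle,\quad
\langle0,\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right),i\rangle,\quad
\langle0,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),i\rangle
\qquad(i=1,\dots,p)
\end{equation}
and the $r$ forms
\begin{equation}\label{forms2}
\sum_{i,j=0}^p\Big\langle i,\left(\begin{smallmatrix}0&C^l_{ij}\\0&0\end{smallmatrix}\right),j\Big\rangle\qquad(l=1,\dots,r),
\end{equation}
where all blocks have size $m\times m$. Let $\lb=E^{p+1}\oplus U$ be the Lie algebra with bracket $\omega$ and with $U$ central, and set
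\[\lg=E\oplus\lb\]
with an additional central copy of $E$. Then $\lg$ is 2-step nilpotent of dimension
\begin{equation}\label{dim}
n=2m(p+2)+3p+r.
\end{equation}
Its structure constants are rational. So we can identify $\bar\lg$ with $\lg$ using the standard basis, and the associated complex Lie group has a lattice. We call the quotient $X(Y)$.

\begin{lem}\label{endo}
For a linear map $\psi\colon\lg\to\lg$ let $\psi'$ and $\psi''$ be its components in $E^{p+1}$ and in $E\oplus U$, and write $\psi'|_E=F=(F_0,\dots,F_p)$. The open subscheme of $\HomL(\lg,\lg)$ on which $F_0$ is invertible is isomorphic to
\[Y\times\GL(E)\times\Hom(\lb/[\lb,\lb],E)\times\Hom(\lg/[\lg,\lg],E\oplus U).\]
The point $(A,g,\alpha,\beta)$ corresponds to the map with
\[F_i=\diag(A_i,A_i)\,g,\qquad\psi'|_\lb=F\circ\alpha,\qquad\psi''=\beta.\]
\end{lem}

\begin{proof}
The following computations are valid with coefficients in any commutative $\IC$-algebra, so they give an isomorphism of schemes. The map $\psi$ is a homomorphism if and only if
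\begin{equation}\label{homeq}
\psi[x,y]=\omega(\psi'x,\psi'y)\qquad\text{for all }x,y\in\lg.
\end{equation}

First let $x,y\in E$. Then \eqref{homeq} says $F^*\omega=0$. This is unaffected by replacing $F$ with $FF_0^{-1}$, so suppose $F_0=1$. The form $F^*\langle i,C,j\rangle$ has matrix $G-G^T$ with $G=F_i^TCF_j$. Hence the forms \eqref{forms1} pull back to zero exactly when each $F_i$ is symmetric and commutes with the two block matrices in \eqref{forms1}. This means $F_i=\diag(A_i,A_i)$ with $A_i$ symmetric. The $l$-th form \eqref{forms2} then pulls back to zero exactly when
\[\begin{pmatrix}0&\sum_{i,j} A_iC^l_{ij}A_j\\0&0\end{pmatrix}\]
is symmetric, which is \eqref{system}. So the possible maps $F$ are parametrised by $Y\times\GL(E)$.

Next let $x\in E$ and $y\in\lb$. There is a unique way to write $\psi'y=F(\alpha y)+w$ with $\alpha y\in E$ and $w_0=0$. Since $[x,y]=0$ and $F^*\omega=0$, equation \eqref{homeq} says $\omega(Fx,w)=0$ for all $x$. Its component $\langle0,1,i\rangle$ is $(F_0x)^Tw_i$, so it holds if and only if $w=0$.

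Now $\psi'$ takes values in $F(E)$, so the right hand side of \eqref{homeq} vanishes identically. The remaining condition is that $\psi$ vanishes on $[\lg,\lg]=[\lb,\lb]$. As $F$ is injective, this means that $\alpha$ and $\psi''$ do.
\end{proof}

\begin{prop}\label{realise}
Let $Y$ be a matrix scheme and $A\in Y(\IC)$. Then $X(Y)$ has arbitrarily small deformations $X_\varphi$ with $\Kur(X_\varphi)\sim(Y,A)$.
\end{prop}

\begin{proof}
Let $\varphi$ correspond to $(A,\varepsilon\cdot1,0,0)$ in Lemma \ref{endo}, with $\varepsilon\neq0$. It tends to $0$ with $\varepsilon$, and $(\HomL(\lg,\lg),\varphi)\sim(Y,A)$. Now apply Corollary \ref{hom}.
\end{proof}

\begin{theo}\label{murphy}
\leavevmode
\begin{enumerate}
\item For every affine scheme $Y$ of finite type over $\IQ$ there is a 2-step complex parallelisable nilmanifold which, for each $y\in Y(\IC)$, has arbitrarily small deformations $X_\varphi$ with $\Kur(X_\varphi)\sim(Y,y)$.
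\item For every nilmanifold $X$ with left-invariant complex structure there are such a scheme $Y$ and a point $y\in Y(\IC)$ with $\Kur(X)\sim(Y,y)$.
\end{enumerate}
\end{theo}

\begin{proof}
After introducing new variables for monomials, $Y$ is defined by equations of degree at most $2$. It is then a matrix scheme with $m=1$, so (1) follows from Proposition \ref{realise}. Part (2) follows from Theorem \ref{cohom}(2) and Proposition \ref{slice}, since $\ks$ is defined over $\IQ$.
\end{proof}

\begin{rem}
One cannot dispense with the deformation in (1). If $X$ is complex parallelisable, the tangent space $\Hom(\bar\lg/[\bar\lg,\bar\lg],\lg)$ of $\Kur(X)$ is spanned by maps of rank one, and all their multiples are homomorphisms. So $\Kur(X)$ and its reduction have the same tangent space. In particular $\Kur(X)$ is never stably isomorphic to the double point $\{x^2=0\}$.
\end{rem}

\section{Equations of large degree}\label{large}

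\begin{theo}\label{lower}
For every sufficiently large $n$ there is a 2-step complex parallelisable nilmanifold of dimension $n$ which has arbitrarily small deformations $X_\varphi$ with
\[d(\Kur(X_\varphi))\geq2^{n^2/10^5}.\]
\end{theo}

We will use a fixed number of matrix equations to describe a plane curve whose degree is exponential in $m^2$, and then build a singularity from which this curve can be recovered. We need two lemmas. The weights in the first are of the kind introduced by Strassen \cite{Str87}.

\begin{lem}\label{degree}
For every $m$ there is an invertible rational diagonal matrix $D$ such that
\[\pi_D\colon\Sym_m\to\Sym_m,\qquad A\mapsto A^2+DAD\]
is dominant of degree at least $2^{m^2/12}$.
\end{lem}

\begin{proof}
Number rows and columns from $0$ to $h=m-1$. The symmetric weights
\[w(i,j)=3(i^2+j^2)+12ij-6h(i+j)+2h^2\]
satisfy $w(i,j)+w(j,k)+w(k,i)=6(i+j+k-h)^2$. Fix an integer $N>\max|w(i,j)|$. For $\varepsilon\neq0$ put $D_{ii}=\varepsilon^{N(2h+1-4i)}$ and substitute $A_{ij}=\varepsilon^{w(i,j)}a_{ij}$. Then
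\[\varepsilon^{w(i,k)}\pi_D(A)_{ik}=\sum_{j=0}^h\varepsilon^{6(i+j+k-h)^2}a_{ij}a_{jk}+\varepsilon^{\gamma(i,k)}a_{ik},\]
where $\gamma(i,k)=2w(i,k)+N(4(h-i-k)+2)$. This exponent is positive for $i+k\leq h$ and negative for $i+k>h$. In the latter case divide the entry by $\varepsilon^{\gamma(i,k)}$. We obtain maps $\rho_\varepsilon\colon\Sym_m\to\Sym_m$ which depend polynomially on $\varepsilon$ and, for $\varepsilon\neq0$, differ from $\pi_D$ by linear automorphisms of source and target. At $\varepsilon=0$ we have
\[\rho_0(a)_{ik}=\begin{cases}a_{ij}a_{jk}\ \text{ with }j=h-i-k,&\text{if }i+k\leq h,\\ a_{ik},&\text{if }i+k>h.\end{cases}\]

An unordered pair of indices with sum at most $h$ extends to a unique multiset $\{i,j,k\}$ with sum $h$. So $\rho_0$ is the product of an identity map and one factor for each such multiset. According to whether the multiset has three, two or one distinct elements, this factor is
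\[(x,y,z)\mapsto(yz,zx,xy),\qquad(x,y)\mapsto(y^2,xy),\qquad x\mapsto x^2.\]
Each of these maps sends both points $\pm(1,\dots,1)$ to $(1,\dots,1)$ and has invertible differential there. There are at least $\frac16\binom{h+2}2\geq m^2/12$ multisets. Hence some point has at least $2^{m^2/12}$ preimages at which the differential of $\rho_0$ is invertible. By the implicit function theorem the same is true of $\rho_\varepsilon$ for small rational $\varepsilon\neq0$, and the claim follows.
\end{proof}

The second lemma is a quantitative version of an argument of Whitney \cite{Whi65}.

\begin{lem}\label{whitney}
Let $C\subset\IC^2$ be an irreducible algebraic curve containing the graph of a holomorphic function $\sigma$ defined near $t_0$. Assume that $0,1,t_0,\sigma(t_0)$ are distinct, and let $\Sigma$ be the germ at $(x,y,t)=(0,0,t_0)$ of the surface
\begin{equation}\label{five}
xy(x-y)(x-ty)(x-\sigma(t)y)=0.
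\end{equation}
Then every germ $K\sim\Sigma$ satisfies $\deg C\leq\max(d(K),7)^8$.
\end{lem}

\begin{proof}
We may assume that $d=d(K)$ is finite. Multiplying $K$ by a smooth germ does not increase $d$. So for some $b$ the germ $\Sigma\times(\IC^b,0)$ is isomorphic to a germ in $(\IC^{3+b},0)$ defined by polynomials of degree at most $d$. Both embeddings are minimal, so the isomorphism extends to the ambient germs. The ideal is therefore principal, and by Nakayama's lemma it is generated by one of the polynomials, say $f$.

Thus $f$ is a unit times the left hand side of \eqref{five}, where now $x,y,t-t_0$ are part of a system of local holomorphic coordinates. We absorb a fifth root of the unit into $x$ and $y$. After restricting to a general three-dimensional linear subspace we may also assume $b=0$. Near the origin, the set $\{f=0,\ \mathrm df=0\}$ is then the arc $\{x=y=0\}$.

Choose a two-dimensional linear subspace $\Pi\subset\IC^3$ on which $\mathrm d_0x$ and $\mathrm d_0y$ are independent. For $z\in\IC^3$ let $f_z$ be the homogeneous part of degree $5$ of the polynomial $\xi\mapsto f(z+\xi)$ on $\Pi$. Let $\Xi\subset\IC^3\times\Pi^*\times\Pi^*\times\IC^2=\IC^9$ be the set of all $(z,\lambda,\mu,\tau,s)$ with
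\[f(z)=0,\qquad\mathrm d_zf=0,\qquad f_z=\lambda\mu(\lambda-\mu)(\lambda-\tau\mu)(\lambda-s\mu).\]
These are polynomial equations of degree at most $\max(d,7)$. The arc lifts to $\Xi$ by
\[z\mapsto\big(z,\ \mathrm d_zx|_\Pi,\ \mathrm d_zy|_\Pi,\ t(z),\ \sigma(t(z))\big).\]

For small $z$ on the arc, $f_z$ has five distinct linear factors. An ordering of these determines $\tau$ and $s$, and determines $(\lambda,\mu)$ up to a fifth root of unity. So only finitely many points of $\Xi$ lie over $z$, and the lifted arc lies in a one-dimensional irreducible component of $\Xi$. By B\'ezout's inequality this component has degree at most $\max(d,7)^8$. The linear projection to the $(\tau,s)$-plane maps it onto a dense subset of $C$ and does not increase the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $m\geq2$ and take $D$ as in Lemma \ref{degree}. By Bertini's theorem \cite[Theorem 3.3.1]{Laz04}, the preimage of a general line under the dominant map $\pi_D$ is irreducible. Rational points are Zariski dense, so we can choose rational $B_0,B_1\in\Sym_m$ such that
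\[\tilde C=\{(t,A)\mid A^2+DAD=B_0+tB_1\}\]
is an irreducible curve and $B_0$ has $\deg\pi_D$ preimages, at all of which $\pi_D$ is unramified. Choose $v\in\IQ^m$ such that $A\mapsto v^TAv$ separates these preimages. Let $C\subset\IC^2$ be the closure of the image of $\tilde C$ under $(t,A)\mapsto(t,v^TAv)$. It is an irreducible curve on which $t$ is not constant. Intersecting it with the line $t=0$ shows
\[\deg C\geq\deg\pi_D\geq2^{m^2/12}.\]

In particular $C$ is not a line. So at a general point $(t_0,A^\circ)$ of $\tilde C$ the numbers $0,1,t_0,v^TA^\circ v$ are distinct, and $\pi_D$ is unramified at $A^\circ$. Near this point the scheme $\tilde C$ is smooth with coordinate $t$, and $v^TAv=\sigma(t)$ for a function $\sigma$ as in Lemma \ref{whitney}.

We now realise the corresponding germ $\Sigma$ on a matrix scheme $Y$. It has twelve symmetric unknowns
\[A,\ A',\ A'',\ t,\ s,\ x,\ y,\ u_1,\dots,u_5.\]
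We require each of the last nine to commute with the nilpotent Jordan block of size $m$. A symmetric matrix with this property also commutes with the transposed block, so these nine equations say exactly that the nine matrices are scalar. Put $G=vv^T\neq0$, note that $1+G$ is invertible, and impose ten more equations:
\begin{gather*}
D^{-1}A'=AD,\qquad A^2+A'=B_0+tB_1,\\
(1+G)^{-1}A''=A(1+G),\qquad A''=A+GA+AG+sG,\\
u_1=xy,\qquad u_2=u_1(x-y),\qquad u_3=x-ty,\\
u_4=x-sy,\qquad u_5=u_3u_4,\qquad u_2u_5=0.
\end{gather*}
All nineteen equations have the form \eqref{system}. The first line determines $A'$ and says $(t,A)\in\tilde C$. The second determines $A''$ and says $GAG=sG$, that is, $s=v^TAv$. The last two determine the $u_i$ and say $xy(x-y)(x-ty)(x-sy)=0$. So $\Sigma$ is a germ of $Y$.

The scheme $Y$ has type $(m,12,19)$, and $\dim X(Y)=28m+55$ by \eqref{dim}. Given a large $n$, take $m=\lfloor(n-55)/28\rfloor$ and add trivial equations until the dimension is $n$. Proposition \ref{realise} gives arbitrarily small deformations $X_\varphi$ with $\Kur(X_\varphi)\sim\Sigma$, and Lemma \ref{whitney} yields
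\[\max(d(\Kur(X_\varphi)),7)\geq2^{m^2/96}.\]
Since $96\cdot28^2<10^5$, the theorem follows.
\end{proof}

\section{Examples}\label{examples}

\subsection{The parallelisable bound is attained}
For $\nu\geq2$ let $\lg$ be the free $\nu$-step nilpotent Lie algebra on $x_1,x_2,x_3$ modulo the central element $(\ad x_1)^{\nu-1}x_2$, and let $X$ be an associated complex parallelisable nilmanifold. By Corollary \ref{hom}, $\Kur(X)$ is the germ at $0$ of
\[\{(y_1,y_2,y_3)\in\lg^3\mid(\ad y_1)^{\nu-1}y_2=0\}.\]
These equations are homogeneous of degree $\nu$, and they are not satisfied for $y_1=x_1$, $y_2=x_3$. So in every minimal embedding the ideal is non-zero and lies in the $\nu$-th power of the maximal ideal. Hence $d(\Kur(X))=\nu$, and no change of coordinates improves the bound of \cite{Rol11}.

\subsection{Obstructions of high order}
The equations
\[x_2=x_1^2,\quad\dots,\quad x_k=x_{k-1}^2,\quad x_k^2=0\]
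define a matrix scheme of type $(1,k,k)$. By Proposition \ref{realise} there is a 2-step nilmanifold with left-invariant complex structure, of dimension $6k+4$, whose Kuranishi space is stably isomorphic to $\{x^{2^k}=0\}$. It is obstructed, but all obstructions of order less than $2^k$ vanish.

\subsection{A Kuranishi space which is not algebraic in harmonic coordinates}\label{harmonic}
Let $Y\subset\IC^3$ be the matrix scheme of type $(1,3,2)$ given by
\[z+z^2=x^2,\qquad y^2=xz.\]
It is an irreducible curve: on the smooth conic $z+z^2=x^2$ the function $xz$ has a simple zero at $(x,z)=(0,-1)$, so it is not a square. Let $\lg$ be the associated Lie algebra, of dimension $21$. Fix a small $\varepsilon>0$, and define linear maps $\varphi$ and $\iota(x,y,z)$ from $\bar\lg$ to $E^4\subset\lg$ which vanish on $\bar\lb$ and are given on $\bar E$ by
\[\varphi(u)=\varepsilon(u,0,0,0),\qquad\iota(x,y,z)(u)=\varepsilon(0,xu,yu,zu).\]
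On $X_\varphi$ we identify $\lh^{0,1}$ and $\lh^{1,0}$, the graphs of $\varphi$ and $\bar\varphi$, with $\bar\lg$ and $\lg$. We use the metric for which the standard basis of $\lg$ is orthonormal.

\begin{prop}
The germ $\{\obs=0\}\subset\kh^1$ of $X_\varphi$ is not cut out by polynomials, even set-theoretically.
\end{prop}

\begin{proof}
Since $\varphi\bar\varphi=0$ and $\varphi$ vanishes on commutators, $(L,\delbar)$ is the Chevalley--Eilenberg complex of $\bar\lg$ acting on $\lg$ through $\varphi$. So $\ker\delbar\subset L^1$ is the tangent space of $\HomL(\bar\lg,\lg)$ at $\varphi$, which is described by Lemma \ref{endo}. As $T_0Y=\{z=0\}$, it contains $\iota(x,y,0)$, and each of its elements has $F_3=0$. Moreover, elements of $B^1$ take values in $U$. Therefore
\[\iota(x,y,0)\in\kh^1,\qquad\iota(0,0,z)\in V^1.\]

Let $z(x)=x^2-x^4+\cdots$ be the small root of $z+z^2=x^2$. Let $\zeta\in U$ be the basis vector belonging to the equation $y^2-xz=0$, and let $\eta$ be the standard generator of $\Lambda^2\bar E^*$. By \eqref{MC},
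\[R\big(\iota(x,y,z(x))\big)=\varepsilon^2\big(y^2-xz(x)\big)\,\eta\otimes\zeta.\]
For $\Psi\in L^1$ and $u,u'\in\bar E$ we have $\delbar\Psi(u,u')=[\varphi u,\Psi u']-[\varphi u',\Psi u]$. This has no $\zeta$-component, because the corresponding form \eqref{forms2} does not involve $w_0$. So $\eta\otimes\zeta$ is orthogonal to $B^2$. The proof of Proposition \ref{slice} now shows that $\Phi(\iota(x,y,0))=\iota(x,y,z(x))$, and that $\{\obs=0\}$ meets the plane $\iota(\IC^2\times0)$ in the germ $y^2=xz(x)$.

Since $Y$ is irreducible, a polynomial in $x,y$ which vanishes on this germ vanishes on the projection of all of $Y$. Projecting a neighbourhood of $(0,0,-1)$, we see that it also vanishes on $y^2=-x(1+z(x))$. This is a second branch through the origin, and it is not contained in $\{\obs=0\}$.
\end{proof}

\end{document}
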